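\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}

\title{The inverse spectral problem for Toeplitz operators on the Fock space $F_\alpha^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a bounded self-adjoint operator on a separable Hilbert space whose spectrum has an interior point. We will show that $A$ is unitarily equivalent to a Toeplitz operator with a real, smooth and bounded symbol on the Fock space $F_\alpha^2$ over $\C^n$, for every $n\ge1$. In particular, the continuous part of a self-adjoint Toeplitz operator is completely arbitrary. We will also show that every band matrix over $\Z^{2n}$ is unitarily equivalent to a Toeplitz operator up to a direct summand of arbitrarily small norm.
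\end{abstract}

\section{Introduction and preliminaries}

Fix $\alpha>0$ and $n\ge1$, and write $dv$ for Lebesgue measure on $\C^n$. The Fock space $F_\alpha^2$ consists of the entire functions that are square integrable against $d\mu_\alpha=(\alpha/\pi)^ne^{-\alpha|z|^2}dv$. Let $P_\alpha$ be the orthogonal projection of $L^2(d\mu_\alpha)$ onto $F_\alpha^2$. A function $f\in L^\infty$ then defines the Toeplitz operator $T_f^\alpha u=P_\alpha(fu)$. The normalized reproducing kernels are
\[
k_z^\alpha(\xi)=e^{\alpha\,\xi\cdot\bar z-\alpha|z|^2/2},
\]
and a bounded operator $S$ is determined by its Berezin transform $z\mapsto\langle Sk_z^\alpha,k_z^\alpha\rangle$ (see \cite{Z}). We write $C_b^\infty$ for the smooth functions that are bounded together with all their derivatives, and $\cong$ for unitary equivalence.

A basic question about a class of operators is which operators it contains up to unitary equivalence. On the Hardy space, a non-scalar self-adjoint Toeplitz operator has an interval as its spectrum \cite{HW} and is absolutely continuous \cite{R} (see also \cite{SY}). For self-adjoint Hankel operators the question was answered in \cite{MPT}.

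On the Fock space, the general theory concerns the $C^*$-algebra generated by Toeplitz operators with bounded symbols. Bauer and Isralowitz \cite{BI} proved that the compact operators are exactly the members of this algebra whose Berezin transform vanishes at infinity, and they related essential spectra to limit operators. The description of the essential spectrum was completed in \cite{FH}, and Xia \cite{X} proved that the Toeplitz operators themselves are dense in the algebra. These results cannot detect spectral type, since by the Weyl--von Neumann theorem a compact perturbation of arbitrarily small norm can remove all continuous spectrum. Individual operators have been diagonalized when the symbol is symmetric, for example radial \cite{GV,EM}, and \cite{LLZ} gives a test for a given operator to \emph{equal} a Toeplitz operator. We know of no earlier solution of the inverse problem for a general class of operators.

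In this paper we will show that, in contrast with the Hardy space, a single mild condition suffices. Our main result is the following.

\begin{theorem}\label{main}
Let $A$ be a bounded self-adjoint operator on a separable Hilbert space. If $\sigma(A)$ has nonempty interior in $\R$, then $A\cong T_f^\alpha$ for some real valued $f\in C_b^\infty$.
\end{theorem}

No assumption is made on the spectral measure or the multiplicity of $A$, or on the rest of $\sigma(A)$. The first step of the proof is an exact embedding theorem that does not need self-adjointness. A \emph{band matrix} is a bounded matrix $J$ on $\ell^2(\Z^{2n})$ whose entries $J_{\lambda'\lambda}$ vanish when $|\lambda'-\lambda|$ is large.

\begin{theorem}\label{band}
For each $\epsilon>0$ there are an isometry $\Psi:\ell^2(\Z^{2n})\to F_\alpha^2$ and a linear map $J\mapsto f_J$ from band matrices to $C_b^\infty$, with $f_{J^*}=\overline{f_J}$, such that
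\[
T^\alpha_{f_J}=\Psi J\Psi^*+R,\qquad R\Psi=R^*\Psi=0,\qquad \|R\|\le\epsilon\|J\|.
\]
\end{theorem}

For $n=1$, this says that every finite range tight-binding Hamiltonian on $\Z^2$ is reproduced exactly in the lowest Landau level by a bounded potential. This may be compared with the asymptotic tight-binding reduction for magnetic Schr\"odinger operators in \cite{ShW}.

\begin{corollary}
\begin{enumerate}
\item[(a)] Every bounded self-adjoint operator without eigenvalues on a separable Hilbert space is unitarily equivalent to the continuous part of some $T_f^\alpha$ with $f\in C_b^\infty$ real.
\item[(b)] Every compact set $K\subset\C$ with nonempty interior is both the spectrum and the essential spectrum of some $T_f^\alpha$ with $f\in C_b^\infty$.
\end{enumerate}
\end{corollary}

For (a), add a diagonal operator whose eigenvalues are dense in an interval and use Theorem \ref{main}. For (b), translate $K$ so that $0$ is an interior point, and apply Theorem \ref{band} to a diagonal matrix with spectrum and essential spectrum $K$. Some hypothesis is needed in Theorem \ref{main}, and the summand $R$ cannot be omitted in Theorem \ref{band} (see Section 8).

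The paper is organized as follows. Section 2 discusses operators with Gaussian kernels, and Section 3 constructs the isometry $\Psi$. Section 4 proves an interpolation result and Theorem \ref{band}. Section 5 represents $A$ by a matrix on a sparse family of trees. Section 6 shows how to absorb one unwanted eigenvalue, and Section 7 contains the proof of Theorem \ref{main}. Section 8 discusses open problems.

We end with a comment on the proof. Sections 2--5 produce a Toeplitz operator equivalent to $A\oplus R$, and the difficulty is to remove $R$. Small perturbations of the symbol turn more and more of the spectrum of $R$ into isolated eigenvalues. Each such eigenvalue is then made to play the part of the first basis vector of a summand of $A$ with tiny spectrum. This last step has to be exact, because singular spectrum is unstable under perturbation.

A dilation reduces everything to $\alpha=1$, and we drop $\alpha$ from the notation. The letter $C$ denotes a constant that may vary.

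\section{Operators with Gaussian kernels}

Write $u\otimes v=\langle\cdot,v\rangle u$, $\hat u(z)=\langle u,k_z\rangle$ and $\hat S(z,w)=\langle Sk_w,k_z\rangle$. The Weyl operators $W_zu(\xi)=k_z(\xi)u(\xi-z)$ are unitary, and
\begin{equation}\label{weyl}
W_zk_w=e^{-i\operatorname{Im}z\cdot\bar w}k_{z+w},\qquad
\langle k_w,k_z\rangle=e^{-|z-w|^2/2+i\operatorname{Im}z\cdot\bar w}.
\end{equation}
We abbreviate $S^{[z]}=W_zSW_z^*$. Operators will often be defined by their kernels. Suppose a function is $e^{-(|z|^2+|w|^2)/2}$ times an entire function of $(z,\bar w)$, and its modulus has bounded integrals in each variable. By the Schur test it is then $\hat S$ for a bounded operator $S$.

We will use the three norms
\begin{gather*}
\|S\|_*=\sup|\hat S(z,w)|e^{0.3|z-w|^2},\qquad
|S|_0=\sup|\hat S(z,w)|e^{|z|+|w|},\\
|S|_1=\sup|\hat S(z,w)|e^{0.3|z-w|^2+|z|+|w|}.
\end{gather*}
Then $\|S\|\le C\|S\|_*$, and $S$ is compact if $|S|_0<\infty$. If $\lambda$ runs through a lattice, then
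\begin{equation}\label{sums}
\Big\|\sum S_\lambda^{[\lambda]}\Big\|\le C\sup|S_\lambda|_0,\qquad
\Big\|\sum S_\lambda^{[\lambda]}\Big\|_*\le C\sup|S_\lambda|_1,
\end{equation}
and the series converges weakly. The sum is compact if $|S_\lambda|_0\to0$.

The first lemma is a backward heat formula in the spirit of \cite{BC}.

\begin{lemma}\label{heat}
If $\|S\|_*<\infty$, then $S=T_f$ for some $f\in C_b^\infty$. The symbol depends linearly on $S$, and $S^*$ has symbol $\bar f$.
\end{lemma}

\begin{proof}
The function $b(z,w)=\hat S(z,w)/\langle k_w,k_z\rangle$ is entire in $(z,\bar w)$ and is bounded by $\|S\|_*e^{0.2|z-w|^2}$. Put
\[
f(z)=\pi^{-n}\int b(z+\xi,z-\xi)e^{-|\xi|^2}\,dv(\xi).
\]
The integrand is $O(e^{-0.2|\xi|^2})$, and the Cauchy estimates give $f\in C_b^\infty$. The Berezin transform of $T_f$ at $z$ is
\[
\pi^{-2n}\iint b(z+\eta+\xi,z+\eta-\xi)e^{-|\xi|^2-|\eta|^2}\,dv(\xi)\,dv(\eta).
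\]
In the variables $x=\eta+\xi$ and $y=\eta-\xi$, the Gaussian is invariant under $(x,y)\mapsto(e^{i\theta}x,e^{-i\theta}y)$, while $b(z+x,z+y)$ is entire in $(x,\bar y)$. Averaging over $\theta$ shows that the integral equals $b(z,z)$. Thus $T_f=S$. The other claims are clear from the formula for $f$.
\end{proof}

Rank one operators do not satisfy this criterion, but slight modifications of them do. For an entire function $h$ of one variable, let $u\otimes_hv$ be the operator with kernel $\hat u(z)\overline{\hat v(w)}h(z\cdot\bar w)$.

\begin{lemma}\label{hlem}
Let $0.3<\gamma<1/2$ and $\epsilon>0$. There is an entire $h$ with $h(0)=1$ such that, whenever $|\hat u(z)|,|\hat v(z)|\le e^{-\gamma|z|^2}$,
\begin{align*}
|(u\otimes_hv)^\wedge(z,w)|&\le C_he^{-(\gamma-0.01)|z-w|^2-0.005(|z|^2+|w|^2)},\\
|(u\otimes_hv-u\otimes v)^\wedge(z,w)|&\le\epsilon e^{-0.005(|z|^2+|w|^2)}.
\end{align*}
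\end{lemma}

\begin{proof}
Let $t=2\gamma-0.02$ and $c=2\gamma-0.01$. Consider the Banach space of continuous functions on $\C$ with norm $\sup|F(\zeta)|e^{-c|\zeta|}$. The map $s\mapsto e^{s\zeta}$ is holomorphic from $\{|s|<c\}$ into this space. Hence a functional that annihilates every $\zeta^je^{t\zeta}$ also annihilates $1$. By the Hahn--Banach theorem there is $h(\zeta)=p(\zeta)e^{t\zeta}$, with $p$ a polynomial, such that $|h(\zeta)-1|\le\epsilon e^{c|\zeta|}$. Starting from a smaller $\epsilon$ and dividing by $h(0)$, we can assume that $h(0)=1$. The two estimates now follow from
\[
2\operatorname{Re}z\cdot\bar w=|z|^2+|w|^2-|z-w|^2,\qquad 2|z\cdot\bar w|\le|z|^2+|w|^2.\qedhere
\]
\end{proof}

\section{An orthonormal system on a lattice}

Let $m=406$, $Z=\ell\,\Z^{2n}\subset\C^n$ and $\Lambda=mZ$, where $\ell^2\in2\pi\N$ is large. By \eqref{weyl}, for $x,y\in Z$ we have $W_xk_y=k_{x+y}$, $W_xW_y=W_{x+y}$ and $\langle k_x,k_y\rangle=e^{-|x-y|^2/2}$.

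Orthonormal Gabor systems with exponential decay are classical (see \cite{DJJ}). We need Gaussian decay and a special form, so we give a direct construction.

\begin{lemma}\label{ons}
If $\ell$ is large enough, there are real numbers $c_x$, $x\in Z$, with
\[
c_0>0,\qquad c_x=0\ \text{ for }x\in\Lambda\setminus\{0\},\qquad |c_x|\le Ce^{-100|x|^2},
\]
such that the vectors $\psi_\lambda=\sum_xc_xk_{\lambda+x}$, $\lambda\in\Lambda$, are orthonormal.
\end{lemma}

\begin{proof}
Let $q=e^{-\ell^2/2}$, $s_0=0$ and $s_i=2i-1$ for $i\ge1$. Put
\[
e_i=\sum_{k=1}^i\int_{s_{k-1}}^{s_k}2(km-s)\,ds\ \ge\ (m/2-1)s_i^2 .
\]
For $r\in[1/2,2]^\N$ let $\theta_i=(-1)^ir_1\cdots r_i\,q^{e_i}$, so that $\theta_0=1$ and $|\theta_i|\le e^{-100(\ell s_i)^2}$. We will choose $r$ so that
\[
E_j:=\sum_{i,i'\ge0}\theta_i\theta_{i'}\,q^{(jm-s_i+s_{i'})^2}=0\qquad(j\ge1).
\]
Set $h_j(i)=e_i+(jm-s_i)_+^2$. Then
\[
h_j(i)-h_j(i-1)=2\int_{s_{i-1}}^{s_i}\big[(im-s)-(jm-s)_+\big]\,ds .
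\]
The integrand is at most $-1$ for $i<j$, is zero for $i=j$, and is at least $1$ for $i>j$. Hence $h_j(j-1)=h_j(j)$ and $h_j(i)\ge h_j(j)+\dist(i,\{j-1,j\})$.

The total power of $q$ in the term $(i,i')$ of $E_j$ is at least $h_j(i)+i'$. It equals $h_j(j)$ for the two terms $(j-1,0)$ and $(j,0)$. Separating these two terms gives
\[
E_j=(-1)^{j-1}r_1\cdots r_{j-1}\,q^{h_j(j)}\big(1-r_j+\epsilon_j(r)\big),
\]
where $|\epsilon_j|\le2\sum(2q)^{\dist(i,\{j-1,j\})+i'}$, the sum being over the remaining pairs. For small $q$ this is at most $1/2$, uniformly in $j$ and $r$. Each $\epsilon_j$ is continuous in the product topology. By the Schauder--Tychonoff theorem, $r\mapsto(1+\epsilon_j(r))_j$ has a fixed point, and there all $E_j$ with $j\ge1$ vanish.

Let $c(s_i)=\theta_i$, and let $c$ be zero at the other integers. Put $c_x=\prod_{l=1}^{2n}c(x_l/\ell)$, using real coordinates. Since $m$ is even, $c_x=0$ on $\Lambda\setminus\{0\}$. For $\lambda=m\ell j$ with $j\in\Z^{2n}$ we get $\langle\psi_\lambda,\psi_0\rangle=\prod_lE_{|j_l|}$. This vanishes unless $j=0$. Also $E_0>0$, because the Gaussian is strictly positive definite. It remains to normalize.
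\end{proof}

We fix such an $\ell$ with $\pi/(2\ell^2)\le0.01$. Let $\Psi:\ell^2(\Lambda)\to F^2$ be the isometry given by the $\psi_\lambda$, and let $M$ be its range. For $P\subset\Lambda$, let $M_P$ be the closed span of $\{\psi_p:p\in P\}$. We will use the elementary inequality
\begin{equation}\label{conv}
\gamma|z-x|^2+99|x|^2\ge(\gamma-0.01)|z|^2\qquad(0<\gamma\le1/2).
\end{equation}
For instance, it gives $|\hat\psi_\lambda(z)|\le Ce^{-0.49|z-\lambda|^2}$.

The Weierstrass function $\sigma$ of the lattice $\ell(\Z+i\Z)$ satisfies $|\sigma(\zeta)|\le Ce^{\pi|\zeta|^2/(2\ell^2)}$ (see \cite{SW,Z}). Put $\phi_0(\xi)=c_0^{-1}\prod_{l=1}^n\sigma(\xi_l)/\xi_l$ and $\phi_\lambda=W_\lambda\phi_0$. Then $\phi_\lambda$ vanishes on $Z\setminus\{\lambda\}$, and
\[
\langle\phi_\lambda,\psi_{\lambda'}\rangle=\delta_{\lambda\lambda'},\qquad|\hat\phi_\lambda(z)|\le Ce^{-0.49|z-\lambda|^2}.
\]

Let $\cD$ be the space of all $u$ such that $|\hat u(z)|\le Ce^{-0.45|z|^2}$ for some $C$, and $\langle u,\psi_\lambda\rangle=0$ for all but finitely many $\lambda$. It contains every $\psi_\lambda$.

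\begin{lemma}\label{dense}
For every $P\subset\Lambda$, the space $\cD\cap M_P^\perp$ is dense in $M_P^\perp$.
\end{lemma}

\begin{proof}
It is enough to treat $P=\Lambda$. Let $p$ be a polynomial and $y_\lambda=\langle p,\psi_\lambda\rangle$. By \eqref{conv}, $|y_\lambda|\le Ce^{-0.48|\lambda|^2}$. The function $\phi_\lambda'(\xi)=\phi_\lambda(\xi)e^{-0.92(\xi-\lambda)\cdot\bar\lambda}$ agrees with $\phi_\lambda$ on $Z$, so $\langle\phi_\lambda',\psi_{\lambda'}\rangle=\delta_{\lambda\lambda'}$. Moreover, $|\langle\phi_\lambda',k_z\rangle|\le Ce^{-0.46|z|^2+0.46|\lambda|^2}$. Therefore
\[
p-\sum_{|\lambda|\le L}y_\lambda\psi_\lambda-\sum_{|\lambda|>L}y_\lambda\phi_\lambda'
\]
lies in $\cD\cap M^\perp$. As $L\to\infty$ it converges to the projection of $p$ onto $M^\perp$.
\end{proof}

\section{Interpolation results for Fock space operators}

Let $0.3<\gamma\le0.49$. We denote by $\mathcal L_\gamma$ the class of operators $S$, and by $\mathcal R_\gamma$ the class of families $(r_\lambda)_{\lambda\in\Lambda}$ in $F^2$, such that for some $C,\delta>0$
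\[
|\hat S(z,w)|\le Ce^{-\gamma|z-w|^2-\delta(|z|^2+|w|^2)},\qquad
|\hat r_\lambda(z)|\le Ce^{-\gamma|z-\lambda|^2-\delta|\lambda|^2}.
\]
Members of $\mathcal L_\gamma$ have finite norm $|\cdot|_1$. If $S\in\mathcal L_\gamma$, then Lemma \ref{ons} and \eqref{conv} show that $(S\psi_\lambda)$ and $(S^*\psi_\lambda)$ belong to $\mathcal R_{\gamma-0.01}$.

\begin{lemma}\label{ext}
Let $0.35\le\gamma\le0.49$, $(r_\lambda)\in\mathcal R_\gamma$ and $\epsilon>0$. There is $G\in\mathcal L_{\gamma-0.01}$ such that:
\begin{enumerate}
\item[(a)] $Gk_x=\sum_\lambda\langle k_x,\phi_\lambda\rangle r_\lambda$ for $x\in Z$, and so $G\psi_\lambda=r_\lambda$;
\item[(b)] if every $r_\lambda$ vanishes on $Z$, then $G^*=0$ on $M$;
\item[(c)] $|G-\sum r_\lambda\otimes\phi_\lambda|_0\le\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $G=\sum_\lambda\big((W_\lambda^*r_\lambda)\otimes_h\phi_0\big)^{[\lambda]}$, with $h$ as in Lemma \ref{hlem}. Summing the two estimates of that lemma against $e^{-\delta|\lambda|^2}$ gives $G\in\mathcal L_{\gamma-0.01}$ and, for a suitable $h$, property (c). Since $\phi_0$ vanishes on $Z\setminus\{0\}$ and $h(0)=1$, the operators $u\otimes_h\phi_0$ and $u\otimes\phi_0$ agree on $k_x$ for $x\in Z$. This gives (a). In case (b) we have $\hat G(x,w)=0$ for $x\in Z$, that is, $G^*k_x=0$.
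\end{proof}

We call $G$ a \emph{substitute} for $S$ if $|G|_1<\infty$ and both $G-S$ and $(G-S)^*$ vanish on $M$.

\begin{proposition}\label{subst}
Let $S$ be a finite sum of operators $u\otimes v$ with $u,v\in\cD$, and let $\epsilon>0$. Then $S$ has a substitute $G$ with $|G-S|_0<\epsilon$. If $S$ is self-adjoint, $G$ can be taken self-adjoint.
\end{proposition}

\begin{proof}
We can assume that $S=u\otimes v$, and take real parts at the end. By Lemma \ref{hlem} there is $G_0\in\mathcal L_{0.44}$ such that $E_0=S-G_0$ satisfies $|E_0|_0\le\epsilon$. Only finitely many of the vectors $S\psi_\lambda$ and $S^*\psi_\lambda$ are nonzero, so both families lie in $\mathcal R_{0.43}$. We now apply Lemma \ref{ext} three times.

First apply it to $(E_0\psi_\lambda)\in\mathcal R_{0.43}$, obtaining $G_1\in\mathcal L_{0.42}$. Then $E_1=E_0-G_1$ vanishes on $M$.

Next apply it to $r_\lambda=E_1^*\psi_\lambda$, a family in $\mathcal R_{0.41}$, and call the result $G_2^*\in\mathcal L_{0.40}$. Then $E_2=E_1-G_2$ has $E_2^*=0$ on $M$. The $r_\lambda$ are orthogonal to $M$ because $E_1$ vanishes on $M$. Hence $G_2^*k_x\perp M$ for $x\in Z$, by Lemma \ref{ext}(a). This means that the functions $E_2\psi_\lambda=-G_2\psi_\lambda$ vanish on $Z$.

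Finally, apply it to $(E_2\psi_\lambda)\in\mathcal R_{0.39}$, obtaining $G_3\in\mathcal L_{0.38}$. By (a) and (b), both $E_3=E_2-G_3$ and $E_3^*$ vanish on $M$. Thus $G=G_0+G_1+G_2+G_3$ is a substitute for $S$.

To estimate $E_3=S-G$, let $\Pi=\sum\psi_\lambda\otimes\phi_\lambda$. Its kernel is $O(e^{-0.2|z-w|^2})$. So for any $E$, the operator $\sum E\psi_\lambda\otimes\phi_\lambda=E\Pi$ satisfies $|E\Pi|_0\le C|E|_0$. By Lemma \ref{ext}(c), $|E_{j+1}|_0\le C|E_j|_0+\epsilon$ for $j=0,1,2$, with $C$ independent of $\epsilon$. Hence $|E_3|_0\le C\epsilon$.
\end{proof}

\noindent\textit{Proof of Theorem \ref{band}.}
For $\nu\in\Lambda$ choose a substitute $G_\nu$ for $\psi_\nu\otimes\psi_0$ with $|G_\nu-\psi_\nu\otimes\psi_0|_0\le\epsilon e^{-|\nu|}$. We can arrange that $G_{-\nu}=(G_\nu^*)^{[-\nu]}$. For a matrix $J$ indexed by $\Lambda$, put
\[
\Omega(\nu)=1+|G_\nu|_1+|G_{-\nu}|_1,\qquad
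\|J\|_\Omega=\sup_\lambda\sum_{\lambda'}|J_{\lambda'\lambda}|\,\Omega(\lambda'-\lambda).
\]
If $J$ is bounded and $\|J\|_\Omega<\infty$, define $T[J]$ and $R[J]$ by
\[
T[J]=\sum_\lambda\Big(\sum_{\lambda'}J_{\lambda'\lambda}G_{\lambda'-\lambda}\Big)^{[\lambda]}=\Psi J\Psi^*+R[J].
\]
Then $R[J]$ and its adjoint vanish on $M$, and \eqref{sums} gives
\begin{equation}\label{TJ}
\|T[J]\|_*\le C\|J\|_\Omega,\qquad\|R[J]\|\le C\epsilon\sup|J_{\lambda'\lambda}|.
\end{equation}
Also $T[J^*]=T[J]^*$ when both sides are defined. Band matrices have $\|J\|_\Omega<\infty$, so Lemma \ref{heat} completes the proof.\hfill$\square$

\section{Self-adjoint operators on sparse trees}

From here to the end of Section 7, $A$ is as in Theorem \ref{main}. Replacing $A$ by $sA+t$, we can assume that $[-1,1]\subset\sigma(A)$. We fix $\epsilon$ in \eqref{TJ} so that $\|R[J]\|\le1/2$ whenever the entries of $J$ are bounded by $\|A\|$. In describing trees we identify $\Lambda$ with $\Z^{2n}$. For $d\in\N$ let
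\[
\omega_d=1+d+\max_{|\nu|\le2d}\Omega(\nu),\qquad\delta_d=2^{-d}/\omega_d,\qquad N_d=2+\lceil2\|A\|/\delta_d\rceil .
\]

\begin{lemma}\label{forest}
There is a family of disjoint rooted trees, with vertices in $\Z^2\subset\Z^{2n}$, in which every vertex has a \emph{phase} $d\in\N$, a \emph{width}, and one or two successors, such that:
\begin{enumerate}
\item[(a)] There are finitely many vertices of phase $d$. Each has width at most $\delta_d$ and distance at least $d-1$ from all other vertices. Phases do not decrease from a vertex to its successors.
\item[(b)] There are $N_d$ roots of phase $d$, each with width $\delta_d$ and one successor. A sole successor has the width of its predecessor, and each of two successors has half that width.
\item[(c)] Give the weight $\omega_d$ to each edge from a vertex of phase $d$ to a successor. Let $\omega(p,p')$ be the product of the weights on the path from $p$ to $p'$. If $p\ne p'$ lie in one tree and their depths differ by at most $1$, then $\Omega(p-p')\le\omega(p,p')$.
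\end{enumerate}
\end{lemma}

\begin{proof}
The vertices are placed in finite columns, from left to right. In a column of phase $d$ the vertical gaps are at least $d$, and the next column lies $d$ units to the right. The first column consists of $N_1$ roots.

There are two ways of passing from a column of phase $d$ to the next one. In a \emph{plain step}, each vertex gets one successor at the same height. In a \emph{move}, we select a vertex. Each vertex above it gets one successor $d$ units higher, and each other vertex gets one successor at the same height. The selected vertex may also get a second successor, $d$ units higher. Before each move we make $w\ge1$ plain steps, where $2^w\ge\Omega(\nu)$ for all $|\nu|\le h+2d+1$, and $h$ is the vertical extent of the column.

In phase $d$ we make finitely many moves, and at least one, until all widths are at most $\delta_{d+1}$ and all gaps are at least $d+1$. We then give the current column phase $d+1$ and add $N_{d+1}$ roots on top of it. Properties (a) and (b) are clear.

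For (c), note that $p$ and $p'$ lie in the same or adjacent columns. Consider the last move made before the later of these columns, and let $d,h,w$ be its parameters. If $p$ and $p'$ descend from different vertices of the column preceding that move, then the path between them has at least $w$ edges, and $|p-p'|\le h+2d+1$. So $\Omega(p-p')\le2^w\le\omega(p,p')$. In the remaining cases, including the case where no move has been made since the tree began, let $\omega_{d'}$ be the weight of the edge entering the later vertex. The path contains this edge, and $|p-p'|\le2d'$. So $\Omega(p-p')\le\omega_{d'}\le\omega(p,p')$.
\end{proof}

Let $\rho$ be a compactly supported probability measure on $\R$, and let $A_\rho$ be multiplication by $x$ on $L^2(\rho)$. Put $\beta=\int x\,d\rho$ and $a=\|x-\beta\|$. If $a>0$, the unit vector $(x-\beta)/a$ is cyclic for the compression of $A_\rho$ to $1^\perp$. Its spectral measure $\rho'$ is supported in the convex hull of $\supp\rho$. With $\cC[\rho](\zeta)=\int(x-\zeta)^{-1}d\rho(x)$, we have
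\begin{equation}\label{strip}
1/\cC[\rho](\zeta)=\beta-\zeta-a^2\cC[\rho'](\zeta).
\end{equation}
If $a=0$, we put $\rho'=0$.

\begin{lemma}\label{tree}
Suppose that the diameter of $\supp\rho$ is at most the width of a root $p$. Then $A_\rho$ is unitarily equivalent to a real symmetric matrix on a subtree with root $p$, where $p$ corresponds to the function $1$. The off-diagonal entries live on the edges, and each is bounded by the width of the predecessor.
\end{lemma}

\begin{proof}
Assign the vector $1$ to $p$, and identify $1^\perp$ with $L^2(\rho')$. If the vertex has one successor, repeat this there with $\rho'$. If it has two, cut $\rho'$ at the midpoint of the convex hull of its support, and repeat with the two normalized halves. Branches with zero measure are omitted. This produces orthonormal vectors. The operator $A_\rho$ maps each of them to a combination of itself and its neighbours, and the entries have the stated bound because $a$ is at most the diameter of the support. The closed span of these vectors is invariant and contains $1$, so it is $L^2(\rho)$.
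\end{proof}

We now decompose $A$. Reserve one root $p_k$ of each phase $k$, and let $q_k$ be its successor. Let $b^1,b^2,\dots$ be a list of all the $\psi_\lambda$ together with a dense sequence in the unit sphere of $\cD\cap M^\perp$. Fix self-adjoint substitutes $G_{l,k}$ for $b^l\otimes\psi_{q_k}+\psi_{q_k}\otimes b^l$. Choose $0<\epsilon_k\le\delta_k$ so that
\begin{equation}\label{tiny}
\epsilon_k\sum_{l\le k}\big(|G_{l,k}|_1+\Omega(q_k-p_l)\big)\le2^{-k}.
\end{equation}

Let $I_1,I_2,\dots$ be the open dyadic subintervals of $(-1,1)$, and partition $\N$ into infinite sets $\N_1,\N_2,\dots$, which we call \emph{families}. Inductively choose disjoint compact nowhere dense sets $\Sigma_k$ on which the spectral measure of $A$ is nonzero, such that $\Sigma_k$ has diameter at most $\epsilon_k$ and $\Sigma_k\subset I_i$ for $k\in\N_i$. This is possible because $I_i\subset\sigma(A)$, and because a nonzero finite measure on an interval charges some compact nowhere dense set. We obtain mutually orthogonal summands $A_k\cong A_{\rho_k}$ of $A$ with $\supp\rho_k\subset\Sigma_k$. Represent $A_k$ on the tree of $p_k$ by Lemma \ref{tree}.

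Split what is left of $A$ into a finite or infinite sequence of cyclic summands. Cut the $d$-th of them into at most $N_d-1$ cyclic summands with spectra of diameter at most $\delta_d$, and represent these on the other roots of phase $d$.

Altogether we get a set $P\subset\Lambda$ and a Hermitian matrix $J\cong A$ on $\ell^2(P)$, which we extend by zero to $\ell^2(\Lambda)$. By Lemma \ref{forest}, $\|J\|_\Omega<\infty$. Also the off-diagonal column sums of $J$ tend to $0$, and $\dist(p,P\setminus\{p\})\to\infty$, as $p\to\infty$ in $P$. Put
\[
T_0=T[J],\qquad N=M_P^\perp .
\]
Then $T_0\cong A\oplus T_0|_N$ and $\|T_0|_N\|\le1/2$. Write $\beta_k,a_k,\rho_k'$ for the data of $\rho_k$, and let $J_k'$ be the part of $J$ on the proper descendants of $p_k$. If $a_k>0$, the basis vector $e_{q_k}$ is cyclic for $J_k'$ with spectral measure $\rho_k'$. If $a_k=0$, then $J_k'$ acts on the zero space.

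The next lemma changes the density of $\rho_k'$ while keeping the matrix local. The device is the QR step familiar from the Toda lattice \cite{Sy}. For an open disc $D$ with real centre, let $\mathcal O(D)$ be the real Banach space of functions that are continuous on $\overline D$, holomorphic in $D$, and real on $D\cap\R$.

\begin{lemma}\label{QR}
Let $D$ have centre $\mu$, and let $\chi^0\in\mathcal O(D)$ satisfy $\chi^0(\mu)>0$. There is a ball $\mathcal U$ about $\chi^0$ with the following property. If $k$ is large, $\beta_k$ is close to $\mu$ and $a_k>0$, then for $\chi\in\mathcal U$ there is a Hermitian matrix $J_k^\chi$, on the same vertices as $J_k'$, such that:
\begin{enumerate}
\item[(a)] $e_{q_k}$ is cyclic for $J_k^\chi$, with spectral measure proportional to $\chi\rho_k'$;
\item[(b)] the absolute column sums of $J_k^\chi-J_k'$ tend to $0$ at infinity;
\item[(c)] $\chi\mapsto J_k^\chi-J_k'$ is smooth for $\|\cdot\|_\Omega$, and this map and its derivative are $O(2^{-k})$ on $\mathcal U$.
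\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal W$ be the space of matrices $S$ on these vertices for which the row and column sums of $|S_{pp'}|\omega(p,p')$ are bounded, with $\omega(p,p)=1$. It is a Banach $*$-algebra, since $\omega$ is submultiplicative. By Lemma \ref{tree} and the choice of $\delta_d$, we have $\|J_k'-\beta_k\|_{\mathcal W}\le C2^{-k}$. Expanding $\chi$ about $\beta_k$ gives
\[
\chi(J_k')=\chi(\beta_k)(1+E),
\]
where $E$ depends smoothly on $\chi\in\mathcal U$ and is $O(2^{-k})$ in $\mathcal W$, together with its derivative.

Enumerate the vertices in order of increasing depth. By the inverse function theorem in $\mathcal W$, whose constants do not depend on $k$, there is a small upper triangular $U$ with real diagonal such that $(1+U)^*(1+U)=1+E$. It depends smoothly on $E$. The operator $\Theta=(1+E)^{1/2}(1+U)^{-1}$ is unitary, and we put
\[
J_k^\chi=\Theta^*J_k'\Theta=(1+U)J_k'(1+U)^{-1}=J_k'+[U,J_k'-\beta_k](1+U)^{-1}.
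\]
Since $\Theta e_{q_k}$ is a multiple of $\chi(J_k')^{1/2}e_{q_k}$, (a) holds.

The second formula shows that $J_k^\chi$ raises depth by at most one. Being Hermitian, it only connects vertices whose depths differ by at most one. On such matrices $\|\cdot\|_\Omega\le C\|\cdot\|_{\mathcal W}$, by Lemma \ref{forest}(c). The third formula now gives (c).

The edge weights tend to infinity, so every element of $\mathcal W$ has off-diagonal row and column sums tending to $0$. It is therefore diagonal plus compact. Thus the commutator above is compact, and the diagonal entries of $J_k^\chi-J_k'$ tend to $0$ as well. This proves (b).
\end{proof}

Call a self-adjoint operator $R$ \emph{sparse} if it vanishes on $M_P$ and
\begin{equation}\label{sparse}
R=\sum_{p\in P}K_p^{[p]}+\text{compact},\qquad K_p=K_p^*,\quad K_p\psi_0=0,\quad\sup|K_p|_0<\infty .
\end{equation}
For example, $R[J]$ is sparse, with $K_p=J_{pp}(G_0-\psi_0\otimes\psi_0)$. A sparse $Y$ is \emph{admissible} if $\|Y\|_*<\infty$, and \emph{local} if $|Y|_1<\infty$. By Lemma \ref{dense} and Proposition \ref{subst}, the local operators are norm dense in the compact self-adjoint operators on $N$.

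\begin{lemma}\label{ess}
If $R$ is as in \eqref{sparse}, then for every $L$ its essential spectrum lies in the closure of $\{0\}\cup\bigcup_{|p|>L}\sigma(K_p)$.
\end{lemma}

\begin{proof}
We can discard the terms with $|p|\le L$. If $t\in\R$ lies outside this closed set, then $(K_p-t)^{-1}=-t^{-1}+K_p'$, where
\[
K_p'=t^{-2}\big(K_p(K_p-t)^{-1}K_p-K_p\big).
\]
Since $\|K_pk_z\|\le Ce^{-|z|}$, the norms $|K_p'|_0$ are bounded. Modulo compact operators,
\[
(R-t)\Big(-t^{-1}+\sum(K_p')^{[p]}\Big)=1+\sum_{p\ne p'}K_p^{[p]}(K_{p'}')^{[p']}.
\]
The term $(p,p')$ on the right is compact and has kernel $O(e^{-|z-p|-|w-p'|-|p-p'|/2})$. As $\dist(p,P\setminus\{p\})\to\infty$, the Schur test shows that the sum converges in norm. So $R-t$ is Fredholm.
\end{proof}

\section{Absorbing an isolated eigenvalue}

We begin with the algebraic mechanism. For $u$ holomorphic in a disc containing $\supp\rho$, put
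\[
\cS_\rho u(\zeta)=\int\frac{u(\zeta)-u(x)}{x-\zeta}\,d\rho(x).
\]

\begin{lemma}\label{fesh}
Let $S$ be a bounded self-adjoint operator on $\C b\oplus H'\oplus H$, with $\|b\|=1$. Suppose that its compression to $H'\oplus H$ is a direct sum $B\oplus B'$, and write $Sb=tb+y+y'$ with $y\in H'$ and $y'\in H$. Let $D'$ be an open disc with real centre that contains $\supp\rho$ and does not meet $\sigma(B)$. Put
\begin{equation}\label{udef}
u(\zeta)=t-\zeta-\langle(B-\zeta)^{-1}y,y\rangle,\qquad\chi=\cS_\rho u .
\end{equation}
Assume that $\int u\,d\rho=0$, and that $y'$ is cyclic for $B'$ with spectral measure $a^2\chi\rho'$. Then the spectral part of $S$ in $D'$ is unitarily equivalent to $A_\rho$.
\end{lemma}

\begin{proof}
On $D'\cap\R$ we have $u'\le-1$, and hence $\chi\ge1$. By definition $\chi=u\,\cC[\rho]-\cC[u\rho]$, so that
\[
h:=u-\chi/\cC[\rho]=\cC[u\rho]/\cC[\rho].
\]
The right side is holomorphic off the convex hull of $\supp\rho$, and it vanishes at infinity because $\int u\,d\rho=0$. By \eqref{strip},
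\[
h-a^2\cC[\chi\rho']=u-(\beta-\zeta)\chi+a^2\big(\chi\,\cC[\rho']-\cC[\chi\rho']\big),
\]
which is holomorphic in $D'$. Liouville's theorem gives $h=a^2\cC[\chi\rho']$. Taking a Schur complement, we obtain
\[
\langle(S-\zeta)^{-1}b,b\rangle=\frac1{u-a^2\cC[\chi\rho']}=\frac{\cC[\rho]}{\chi}.
\]
Thus the spectral measure of $b$, restricted to $D'$, is $\chi^{-1}\rho$.

It remains to see that $b$ generates the whole spectral subspace of $D'$. The orthogonal complement of the cyclic subspace of $b$ reduces both $S$ and $B\oplus B'$, and the two operators agree there. Let $x$ be a vector in this complement with spectral support in $D'$. Then $x\in H$, since $\sigma(B)$ misses $D'$. All the vectors $(B')^jx$ are orthogonal to $Sb$, and hence to $y'$. Therefore $x=0$.
\end{proof}

\medskip\noindent\textbf{Attaching a family.}
Let $D,\mu,\chi^0,\mathcal U$ be as in Lemma \ref{QR}, and let $b=b^l\in N$. Let $i$ be large, with $I_i$ close to $\mu$, and write $\N_i=\{k_1<k_2<\cdots\}$ and $k=k(i)=k_1$. For $\chi\in\mathcal U$, change $J$ into a matrix $J^{i,\chi}$ as follows.
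\begin{itemize}
\item Replace $J_k'$ by $J_k^\chi$.
\item For every $j\ge1$, detach the root $p_{k_j}$ from $q_{k_j}$, give it the diagonal entry $\beta_{k_{j+1}}$, and join it to $q_{k_{j+1}}$ with the entry $a_{k_{j+1}}$.
\end{itemize}
Each root has thus moved on to the next summand of the family. The summands $A_{k_2},A_{k_3},\dots$ are intact, and $J_k^\chi$ is left without a root. Let $H_i\subset M_P$ be the span of the vertices of $J_k'$, and put
\[
\Delta_i(\chi)=T[J^{i,\chi}-J]+a_k\Big(\int\chi\,d\rho_k'\Big)^{1/2}G_{l,k}.
\]
The last term couples $H_i$ to $b$, through a vector that is cyclic for $J_k^\chi$ with spectral measure $a_k^2\chi\rho_k'$. If $a_k=0$, then $H_i=0$, and the first replacement and the last term are absent.

Since $a_k\le\epsilon_k$, it follows from \eqref{TJ}, \eqref{tiny} and Lemma \ref{QR} that:
\begin{enumerate}
\item[(D1)] $\Delta_i$ is smooth for $\|\cdot\|_*$. This map and its derivative tend to $0$, uniformly on $\mathcal U$, as $i\to\infty$ with $I_i\to\mu$.
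\item[(D2)] The compression of $\Delta_i(\chi)$ to $N$ is sparse, and $\Delta_i(\chi)-\Delta_i(\chi')$ is compact.
\end{enumerate}

\medskip\noindent\textbf{States.}
A \emph{state} consists of an admissible operator $Y$ and a finite set $\cI$ of attached families. Each $i\in\cI$ has its own disc $D_i$ with $I_i\subset\frac12D_i$, vector $b_i$, and function $\chi_i\in\mathcal U_i$. Here $sD$ denotes the concentric dilate of $D$. The operator of the state is
\[
T=T_0+Y+\sum_{i\in\cI}\Delta_i(\chi_i).
\]
It is self-adjoint with $\|T\|_*<\infty$, and it is reduced by $\cN=N\oplus\bigoplus_{i\in\cI}H_i$. On $\cN^\perp$ it is equivalent to $A$ with the summands $A_{k(i)}$, $i\in\cI$, removed.

Write $T^\circ=T|_{\cN}$ and $\rho^i=\rho_{k(i)}$. Let $B_i$ be the compression of $T^\circ$ to $\cN\ominus(\C b_i\oplus H_i)$, and let $u_i$ be the corresponding function \eqref{udef}. These objects also make sense when $Y$ is any bounded self-adjoint operator on $N$, and they depend smoothly on $\chi=(\chi_i)$ and $Y$.

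A state is \emph{regular} if it satisfies conditions (R1)--(R3) below. The first two are:
\begin{enumerate}
\item[(R1)] $\|T^\circ\|<1$. The closed discs $2\overline{D_i}$ are disjoint and do not contain $0$, and $2\overline{D_i}\cap\sigma(B_i)=\emptyset$.
\item[(R2)] $\chi_i=\cS_{\rho^i}u_i$ and $\int u_i\,d\rho^i=0$ for all $i\in\cI$.
\end{enumerate}
By Lemma \ref{fesh}, they imply that the spectral part of $T^\circ$ in $2\overline{D_i}$ is equivalent to $A_{k(i)}$. Let $Q$ be the spectral projection of $T^\circ$ for the complement of $\bigcup D_i$. The third condition is a nondegeneracy condition.
\begin{enumerate}
\item[(R3)] The derivative of $(\chi_i-\cS_{\rho^i}u_i)_{i\in\cI}$ with respect to $\chi$ is invertible, so that the first equations in (R2) locally determine $\chi$ as a function of $Y$. With $\chi$ so determined, let a dot denote the derivative in a compact self-adjoint direction $X$ on $N$. Then
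\[
X\longmapsto\Big(\big({\textstyle\int}\dot u_i\,d\rho^i\big)_{i\in\cI},\ Q\dot T^\circ Q\Big)
\]
maps onto $\R^{\cI}\oplus\{\text{compact self-adjoint operators on }\ran Q\}$.
\end{enumerate}
Note that $\dot T^\circ$ is compact by (D2). Conditions (R1) and (R3) survive small perturbations, since invertibility and surjectivity are open properties and close projections are conjugate by a unitary close to $1$. The empty state, with $\cI=\emptyset$ and $Y=0$, is regular.

A state is \emph{$\eta$-close} to an earlier one if it keeps the attached families with their discs and vectors, changes the old $\chi_i$ by less than $\eta$, and changes $T$ by less than $\eta$ in $\|\cdot\|_*$. It may have additional attached families.

\begin{lemma}\label{stab}
Fix a regular state.
\begin{enumerate}
\item[(a)] There are $\delta,C>0$ with the following property. For every admissible $Y'$ with $\|Y'\|<\delta$, there is a regular state with the same $\cI,D_i,b_i$ and with parameters $\chi'$ and $Y+Y'+Y''$, where $Y''$ is local and
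\[
|Y''|_1+\|\chi'-\chi\|\le C\sum_{i\in\cI}\|u_i(\chi,Y+Y')-u_i(\chi,Y)\|_{\mathcal O(D_i)}.
\]
\item[(b)] For every compact self-adjoint $X$ on $\ran Q$ and every $\tau>0$, there is a smooth curve of regular states through the given one along which $\|Q\dot T^\circ Q-X\|<\tau$ at the initial point.
\end{enumerate}
\end{lemma}

\begin{proof}
By (R3) and the density of the local operators, there are local $Y_i$, $i\in\cI$, with the following property. If we set $Y''=\sum t_iY_i$, then the system (R2) has an invertible derivative with respect to $(\chi,t)$. The implicit function theorem gives a solution that depends smoothly on $Y'$. Its distance from $(\chi,0)$ is at most a constant times the error in (R2) at $(\chi,Y+Y')$. This is (a).

For (b), use (R3) to choose a compact direction $X_1$ that is mapped to $(0,X)$. In this direction the derivative of $t$ is zero, and $Q\dot T^\circ Q=X$. Approximate $X_1$ in norm by a local operator $X_2$, and apply (a) with $Y'=sX_2$.
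\end{proof}

\begin{lemma}\label{absorb}
Fix a regular state. Let $\mu\ne0$ be a simple isolated eigenvalue of $T^\circ$ outside the discs, and let $\eta>0$. Then there is an $\eta$-close regular state with one more attached family, whose disc has centre $\mu$.
\end{lemma}

\begin{proof}
Let $g$ be a unit eigenvector. It is not orthogonal to $N$, because the compression of $T^\circ$ to $\bigoplus H_j$ has its spectrum in the discs. By Lemma \ref{dense}, we can choose $b=b^l\in N$ with $\langle g,b\rangle\ne0$.

Let $B$ be the compression of $T^\circ$ to $b^\perp$. Then $B-\mu$ is Fredholm. If $(B-\mu)x=0$, then $(T^\circ-\mu)x=cb$ for some scalar $c$. Pairing with $g$ gives $c=0$, so $x$ is a multiple of $g$, and hence $x=0$. Thus $\mu\notin\sigma(B)$. Choose a disc $D$ about $\mu$ so that $2\overline D$ avoids $\sigma(B)$, the point $0$, and the discs $2\overline{D_j}$, $j\in\cI$.

Define $u$ by \eqref{udef}, with $H=0$. Since $1/u=\langle(T^\circ-\zeta)^{-1}b,b\rangle$, we have $u(\mu)=0$. The same holds for the perturbed eigenvalue when $T^\circ$ is perturbed, and so
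\begin{equation}\label{udot}
\dot u(\mu)=-u'(\mu)\langle\dot T^\circ g,g\rangle,\qquad -u'(\mu)\ge1 .
\end{equation}

Consider first the \emph{limit system}. It is obtained by adjoining to (R2) a new unknown $\chi_*\in\mathcal O(D)$ and the equations
\[
\chi_*=\cS_{\rho_*}u,\qquad\int u\,d\rho_*=0,
\]
where $\rho_*$ is the unit mass at $\mu$, and where $T^\circ$ does not depend on $\chi_*$. It is solved by the present parameters together with $\chi_*=\chi^0:=u(\zeta)/(\mu-\zeta)$, and $\chi^0(\mu)\ge1$.

The limit system satisfies (R3), with $Q_*=Q-g\otimes g$ in place of $Q$. Indeed, the derivative with respect to $(\chi,\chi_*)$ is triangular and invertible. By \eqref{udot}, the new linear map in (R3) is the old one followed by
\[
X\longmapsto\big(-u'(\mu)\langle Xg,g\rangle,\ Q_*XQ_*\big)
\]
in the operator component, and this is surjective.

Since $|\mu|<1$, there are unattached families with $i\to\infty$ and $I_i\to\mu$. Attach such a family, using $D$, $b$ and $\chi^0$. By (D1), the new operator on $\cN\oplus H_i$ is
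\[
T^\circ\oplus\mu I+o(1).
\]
Here $o(1)$ holds in norm, together with first derivatives, uniformly for the parameters in a fixed neighbourhood. Also $\cS_{\rho^i}\to\cS_{\rho_*}$ and $\int\cdot\,d\rho^i\to\int\cdot\,d\rho_*$ in norm on $\mathcal O(D)$, by the Cauchy estimates. So (R1) holds for large $i$, and the new system (R2) tends to the limit system in $C^1$.

Choose local operators for the limit system as in the proof of Lemma \ref{stab}. The inverse function theorem then gives solutions of the new system that tend to the solution of the limit system. The new projection is $(Q_*\oplus0)+o(1)$, so these solutions satisfy (R3) for large $i$. They are $\eta$-close by (D1).
\end{proof}

\section{Proof of Theorem \ref{main}}

The last lemma supplies enough isolated eigenvalues to absorb.

\begin{lemma}\label{capture}
Fix a regular state, a unit vector $v\in\cN$ and $\eta>0$. There is an $\eta$-close regular state for which the spectral measure of $v$, with respect to $T^\circ$, gives mass greater than $1/4$ to the union of the discs.
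\end{lemma}

\begin{proof}
We make finitely many changes, each as small as we wish. Let $\mathfrak m$ denote the spectral measure of $v$ in the current state.

\smallskip\noindent\textit{Step 1: we can assume that $\mathfrak m(\{0\})<0.6$.}
Suppose that $\mathfrak m(\{0\})\ge1/2$. Let $e\in\ran Q$ be the normalized projection of $v$ onto $\ker T^\circ$. Take the curve of Lemma \ref{stab}(b) with $X=e\otimes e$ and $\tau=0.01$. Then
\[
(T_s^\circ-s)Q_se=Q_s(T_s^\circ-s)e=s(Q\dot T^\circ Qe-e)+O(s^2),
\]
which has norm at most $0.02s$ for small $s>0$. Hence $|\langle e,x\rangle|\le0.02$ for every unit vector $x\in\ker T_s^\circ$. It follows that $|\langle v,x\rangle|\le0.02+2^{-1/2}$, and the square of this number is less than $0.6$.

\smallskip\noindent\textit{Step 2: making the essential spectrum thin.}
Choose $\epsilon_0>0$ with $\mathfrak m([-\epsilon_0,\epsilon_0])<0.6$. By (D2), the compression $R$ of $T$ to $N$ is sparse. Write it as in \eqref{sparse}, and let $Q_p$ be the spectral projection of $K_p$ for $\{|x|>\epsilon_0/2\}$.

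The vectors $K_px$, with $p\in P$ and $\|x\|\le1$, are orthogonal to $\psi_0$ and satisfy $|\langle K_px,k_z\rangle|\le Ce^{-|z|}$. So they form a precompact set. By Lemma \ref{dense}, there is a finite dimensional $V\subset\cD\cap\psi_0^\perp$ whose projection satisfies $\|(1-P_V)Q_p\|\le0.01$ for all $p$. Applying Proposition \ref{subst} to a basis, we get a linear map $X\mapsto G(X)$ from self-adjoint operators on $V$ to self-adjoint substitutes, with
\[
\|G(X)-X\|\le0.01\|X\|,\qquad|G(X)|_1\le C\|X\| .
\]

Let $0<s<\epsilon_0$. Averaging over $\theta\in[0,s]$, we find $\theta$ such that the closed set
\[
F=[-\epsilon_0,\epsilon_0]\cup\big(\theta+s\Z+[-s/20,s/20]\big)
\]
has $\mathfrak m(F)<0.7$. Let $\varphi(x)=x$ for $|x|\le\epsilon_0/2$, and otherwise let $\varphi(x)$ be a nearest point of $\theta+s\Z$. The operator $X_p=\varphi(K_p)-K_p$ has norm at most $s/2$ and equals $Q_pX_pQ_p$. Therefore $Y_p=G(P_VX_pP_V)$ satisfies $\|K_p+Y_p-\varphi(K_p)\|\le s/20$, and so $\sigma(K_p+Y_p)\subset F$.

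Put $Y^L=\sum_{p\in P,\,|p|>L}Y_p^{[p]}$. The $Y_p$ annihilate every $\psi_\nu$ with $\nu$ outside a fixed finite subset of $\Lambda\setminus\{0\}$. Hence $Y^L$ vanishes on $M_P$, and is admissible, when $L$ is large. By \eqref{sums}, $\|Y^L\|_*\le Cs$ with $C$ independent of $s$ and $L$, and $Y^L\to0$ strongly as $L\to\infty$.

Fix $s$ small, and apply Lemma \ref{stab}(a) with $Y'=Y^L$. Strong convergence gives $u_i(\chi,Y+Y^L)\to u_i(\chi,Y)$ in $\mathcal O(D_i)$. So the corrections tend to $0$, and by (D2) they change $T$ by a compact operator. The resulting operators $T_L^\circ$ converge strongly to $T^\circ$. Hence the spectral measures of $v$ converge weakly, and for large $L$ the closed set $F$ has mass less than $0.7$.

Up to finite rank, $T_L^\circ$ is the direct sum of its compressions to $N$ and to the $H_i$. By Lemma \ref{ess}, its essential spectrum lies in $F\cup\bigcup D_i$. Thus the discs, together with finitely many nonzero isolated eigenvalues of finite multiplicity, carry mass greater than $1/4$.

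\smallskip\noindent\textit{Step 3: absorbing these eigenvalues.}
Let $g_1,\dots,g_r$ be an orthonormal basis of eigenvectors for those of the eigenvalues that lie outside the discs. Follow the curve of Lemma \ref{stab}(b) with $X=\sum j\,g_j\otimes g_j$ and $\tau=1/4$. By first order perturbation theory \cite{K}, the eigenvalues become simple. Now absorb them one at a time by Lemma \ref{absorb}. If the changes are small enough, the eigenvalues not yet absorbed stay simple, nonzero and isolated. The mass stays above $1/4$, because spectral projections for isolated parts of the spectrum are norm continuous.
\end{proof}

\noindent\textit{Proof of Theorem \ref{main}.}
Let $(x_m)$ be a dense sequence in the unit sphere of $F^2$ in which each term occurs infinitely often. Start from the empty state. At stage $m$, let $v_m$ be the normalized projection of $x_m$ onto the current space $\cN$, or any unit vector of $\cN$ if this projection is zero. Apply Lemma \ref{capture} to $v_m$ with $\eta=\eta_m$. This gives a regular state with operator $T_m$ and set of attached families $\cI_m$.

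The numbers $\eta_m$ are chosen inductively and decrease rapidly. In particular, $T_m$ converges in $\|\cdot\|_*$ to a self-adjoint operator $T$, and each $\chi_i$ converges in $\mathcal U_i$. By Lemma \ref{heat}, $T=T_f$ for a real valued $f\in C_b^\infty$.

Let $\cI=\bigcup\cI_m$ and $\cN=N\oplus\bigoplus_{i\in\cI}H_i$. This space reduces $T$. On $\cN^\perp$, the operator $T$ is equivalent to $A$ with the summands $A_{k(i)}$, $i\in\cI$, removed. It remains to show that
\begin{equation}\label{goal}
T|_{\cN}\cong\bigoplus_{i\in\cI}A_{k(i)}.
\end{equation}

The compression of $T_m$ to $\cN$ is
\[
S_m=T_m^\circ\oplus\bigoplus_{j\in\cI\setminus\cI_m}J_{k(j)}',
\]
and $S_m\to T|_{\cN}$ in norm. The spectrum of $J_{k(j)}'$ lies in $D_j$, which is disjoint from $2D_i$ for $i\ne j$. So for fixed $i$ and large $m$, the operator $B_i$ formed from $S_m$ has no spectrum in $2D_i$, and the same is then true of the operator $B_i$ formed from $T|_{\cN}$. The functions $u_i$ converge uniformly on $\overline{D_i}$, so the equations (R2) hold in the limit. By Lemma \ref{fesh}, the spectral part of $T|_{\cN}$ in $D_i$ is equivalent to $A_{k(i)}$.

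Finally, we show that these parts exhaust $\cN$. The spectral projection of $S_m$ for $\bigcup_{i\in\cI_m}D_i$ maps $v_m$ to a vector of norm greater than $1/2$. The boundaries of these finitely many discs do not meet $\sigma(S_m)$. We can therefore choose $\eta_{m+1},\eta_{m+2},\dots$ so small that the corresponding projection of $T|_{\cN}$ maps $v_m$ to a vector of norm at least $0.4$. The $v_m$ are dense in the unit sphere of $\cN$. Hence no unit vector of $\cN$ is orthogonal to the spectral subspaces of all the $D_i$. This proves \eqref{goal}, and so $T_f\cong A$.\hfill$\square$

\section{Nowhere dense spectra and open problems}

The hypothesis of Theorem \ref{main} cannot simply be dropped, because no operator of rank one is a Toeplitz operator with bounded symbol. To see this, suppose that $T_f=u\otimes v$, and test on the kernels $K_w(\xi)=e^{\xi\cdot\bar w}$ and $K_{-w}$, as in \cite{LLZ}. This gives
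\[
u(-w)\overline{v(w)}=\langle T_fK_w,K_{-w}\rangle=\int f(\xi)e^{2i\operatorname{Im}\xi\cdot\bar w}\,d\mu_1(\xi).
\]
The right side tends to $0$ as $w\to\infty$, by the Riemann--Lebesgue lemma. So the entire function $u(-w)v(w)$ vanishes identically, and $T_f=0$. The same example shows that the summand $R$ is needed in Theorem \ref{band}.

On the other hand, the hypothesis is not necessary, since there are nonzero compact self-adjoint Toeplitz operators. We have not classified the self-adjoint Toeplitz operators with nowhere dense spectrum. The interval in $\sigma(A)$ was used only to hold the eigenvalues of the unwanted summand. It is natural to ask whether a Cantor set of positive measure, or of positive dimension, would be enough.

It would also be interesting to know whether Theorem \ref{main} holds for normal operators whose spectrum contains a disc, and whether it holds on the Bergman space of the ball. Lemma \ref{heat} and the product structure used in Lemma \ref{ons} both rely on the Gaussian weight, so the Bergman case would need a different form of Proposition \ref{subst}.

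\end{document}
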